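\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\SBM}{\textnormal{SBM}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Short Proofs of Low-degree Lower Bounds\\ for Graphon Estimation via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For stochastic block models with $n$ nodes and $k$ blocks, the best known efficient graphon estimators have error of order $k/n$, well above the minimax rate when $k$ is large. Luo and Gao (2024) proved that, for $2\le k\le\sqrt n$, every polynomial estimator of degree $D$ has worst-case error at least $ck/(nD^4)$. Their proof combines the cumulant bound of Schramm and Wein (2022) with a count of multigraphs. We prove the stronger bound $1/(4(D+1)^2)$ in about ten lines, by applying Bernstein's inequality to the bias of the estimator. This argument varies the signal strength, so it does not cover the Bayes risk bound for known connection probabilities from which Luo and Gao deduce their theorem. We give a short proof of that bound as well, under the same hypothesis and with a smaller error term, by induction on the degree. Both proofs are self-contained, and neither uses cumulants or counts graphs.
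\end{abstract}

\section{Introduction}\label{sec:intro}

Graphon estimation asks for the edge probabilities of a network that has been observed only once. The data form a symmetric matrix $A\in\{0,1\}^{n\times n}$ with zero diagonal, whose entries $A_{ij}\sim\mathrm{Bern}(M_{ij})$, $i<j$, are independent given $M$. A graphon with $k$ blocks gives a stochastic block model (SBM), for which $M$ lies in
\[
\cM_k=\Big\{M:\ M_{ij}=Q_{z_iz_j}\indi(i\ne j)\text{ for some }Q=Q^\top\in[0,1]^{k\times k},\ z\in[k]^n\Big\}.
\]
An estimator $\hM$ is judged by the loss
\[
\ell(\hM,M)=\binom n2^{-1}\sum_{i<j}(\hM_{ij}-M_{ij})^2 .
\]

On the statistical side, the minimax risk over $\cM_k$ has order $k^2/n^2+(\log k)/n$ \citep{GLZ}. On the computational side, the best known polynomial-time guarantee is the rate $k/n$ of universal singular value thresholding (USVT) \citep{Cha,Xu,KV}. A common way to examine such a gap is to restrict attention to polynomials of low degree \citep{Hop,SchW}. Let $\bbR[A]^{n\times n}_{\le D}$ be the set of estimators whose entries are polynomials in $A$ of degree at most $D$. The main theorem of \citet[Theorem 1]{LG} states that, for $2\le k\le\sqrt n$ and $D\ge1$,
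\begin{equation}\label{eq:LG}
\inf_{\hM\in\bbR[A]^{n\times n}_{\le D}}\ \sup_{M\in\cM_k}\bbE\,\ell(\hM,M)\ \ge\ \frac{ck}{nD^4},
\end{equation}
where $c>0$ is universal. They derive it from a lower bound on the Bayes risk in the SBM with two fixed connection probabilities $p$ and $q$ \citep[Theorem 2]{LG}. This paper gives elementary proofs of both statements.

\subsection{Our Contributions}

The first result contains \eqref{eq:LG}.

\begin{Theorem}\label{th:minimax}
For all $n\ge2$, $k\ge2$ and $D\ge1$,
\[
\inf_{\hM\in\bbR[A]^{n\times n}_{\le D}}\ \sup_{M\in\cM_k}\bbE\,\ell(\hM,M)\ \ge\ \frac{1}{4(D+1)^2}.
\]
In particular, \eqref{eq:LG} holds with $c=1/8$ whenever $2\le k\le\sqrt n$.
\end{Theorem}

The proof moves $M$ along a segment through the Erd\H{o}s--R\'enyi model. Along the segment the bias is a polynomial of degree at most $D$. If the risk is small, so is this polynomial, and so is its derivative. The linear part of $\hM_{ij}$ must then, on average, give weight nearly one to $A_{ij}$, and this makes the variance large.

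The second result, Theorem \ref{th:bayes} in Section \ref{sec:limits}, is the Bayes risk bound of Luo and Gao over its whole range of parameters. It yields a second, independent proof of \eqref{eq:LG}, using the same family of priors as theirs. As Section \ref{sec:compare} explains, this is the statement that bears on computational hardness.

\subsection{From Cumulants to an Induction on the Degree}

The original proof starts from the theorem of \citet{SchW}, which bounds the low-degree correlation by a sum of squared joint cumulants. It then shows that certain cumulants vanish, bounds the others recursively, counts connected multigraphs by their numbers of vertices and edges, and sums a double series.

We replace all of these steps, including the cited theorem, by one interpolation. Fix the labels of a few vertices and turn off the signal on the pairs that meet them. The resulting change in the mean of a polynomial is a weighted sum of means of its partial derivatives, each with at most one more label fixed. The derivatives have lower degree, so induction applies. Each new label costs a factor $1/k$, and Cauchy--Schwarz over the choice of the new vertex costs $\sqrt n$. This produces the Kesten--Stigum scaling $n/k^2$.

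\subsection{Related Prior Work}

\subsubsection{Low-degree Lower Bounds for Estimation}
\citet{EGV} simplify the cumulant method in Gaussian latent models by conditioning on the latent variables. \citet{TWZ} reduce low-degree bounds to overlap quantiles, for Gaussian models whose low-order cumulants are nonnegative. \citet{SoW} generalize the cumulant method to a construction of dual certificates. With that technique, \citet{CMSW} reach the exact Kesten--Stigum threshold and remove the factor $D^4$ from \eqref{eq:LG}, for $k\le n^{1/2-\epsilon}$ and $D\le n^{c(\epsilon)}$. In that range their Bayes bound is sharper than Theorem \ref{th:bayes}, and we do not recover it. \citet{CGGV} treat the SBM, up to logarithmic factors, through an almost orthonormal basis. These unconditional proofs for the SBM all work with expansions indexed by graphs. The reductions of \citet{DHSS} and \citet{Li} take a different route, but assume a low-degree conjecture for testing.

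\subsubsection{Origins of the Ideas Used Here}
The proof of Theorem \ref{th:minimax} joins two classical devices. One is to bound a minimax risk through the derivative of the bias, as in \citet{HL}. The other is to average a multivariate polynomial down to one variable and apply an inequality of Markov or Bernstein type, as in \citet{NS} and \citet{Pat}.

In the proof of Theorem \ref{th:bayes}, the prior is that of \citet{LG}. The reduction to a correlation bound and the use of orthogonality in the noise come from \citet{SchW}. Decoupling a few vertices by interpolation is the cavity method \citep{Tal}, and recursions that enlarge a set of fixed sites are familiar from the Kirkwood--Salsburg equations \citep{Rue}. The closest low-degree argument we know is that of \citet{FJSW}, who build a dual certificate for the spiked Wigner model by a recursive expansion over graph explorations. We aim at a coarser bound, and can therefore estimate a single step of the recursion without ever expanding it.

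\subsection{Organization of the Paper}
Section \ref{sec:notation} fixes notation and proves two standard inequalities. Section \ref{sec:limits} states the Bayes risk bound and compares it with Theorem \ref{th:minimax}. Section \ref{sec:extensions} records two consequences, and Section \ref{sec:proofs} proves the main results.

\section{Notation and Preliminaries}\label{sec:notation}

Let $[n]=\{1,\dots,n\}$, let $\cE$ be the set of pairs $e=\{i,j\}$ of distinct vertices, and let $N=|\cE|$. We regard $A$ and $M$ as vectors indexed by $\cE$. For $\alpha\subseteq\cE$ and $y\in\bbR^{\cE}$, put $y^\alpha=\prod_{e\in\alpha}y_e$. The symbols $\wedge$ and $\vee$ denote minimum and maximum.

Since $A_e^2=A_e$, \emph{all polynomials on $\bbR^{\cE}$ are taken to be multilinear}; this does not increase the degree. We write $\partial_eg$ for the partial derivative of $g$ in coordinate $e$. Conditional independence of the edges gives
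\begin{equation}\label{eq:mean}
\bbE[g(A)\mid M]=g(M).
\end{equation}

For $0<q<p<1$, the prior $\bbP_{\SBM(p,q)}$ draws labels $z_1,\dots,z_n$ independently and uniformly from $[k]$ and sets
\[
Z_{\{i,j\}}=\indi(z_i=z_j),\qquad M_e=q+(p-q)Z_e .
\]
Under this prior we write
\[
\|g\|=\big(\bbE\,g(A)^2\big)^{1/2},\qquad \lambda=\frac{p-q}{\sqrt{q(1-p)}} .
\]

\subsection{Two Bounds on Derivatives of Polynomials}

Each theorem uses one standard inequality. We include the usual proofs so that nothing needs to be looked up. The first is Bernstein's inequality at the origin \citep[Section 5.1]{BE}.

\begin{Lemma}\label{lm:bernstein}
A real polynomial $b$ in one variable of degree at most $D$ satisfies $|b'(0)|\le D\max_{[-1,1]}|b|$.
\end{Lemma}

\begin{proof}
Suppose not. After passing to the odd part of $b$ and rescaling, we have $b(0)=0$, $\max_{[-1,1]}|b|<1$ and $b'(0)>D$. The $2D$ extrema of $\sin D\theta$ cut the circle into $2D$ arcs, and $T(\theta)=b(\sin\theta)-\sin D\theta$ changes sign on each. On the arc around $0$ it goes from positive to negative, while $T(0)=0$ and $T'(0)>0$, so this arc contains at least three zeros. But a nonzero trigonometric polynomial of degree at most $D$ has at most $2D$ zeros on the circle.
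\end{proof}

The second is the bound of total influence by degree \citep[Chapter 8]{OD}, applied conditionally on the labels.

\begin{Lemma}\label{lm:gradient}
Under $\bbP_{\SBM(p,q)}$, if $g$ has degree at most $d$ and $w\in\bbR^{\cE}$, then
\[
(p-q)\sum_e w_e\|\partial_eg\|\ \le\ \lambda\Big(d\sum_e w_e^2\Big)^{1/2}\|g\| .
\]
\end{Lemma}

\begin{proof}
Given $z$, write $g(A)=\sum_{|\alpha|\le d}c_\alpha(A-M)^\alpha$. The products $(A-M)^\alpha$ are conditionally orthogonal with second moments $v^\alpha$, where $v_e=M_e(1-M_e)\ge q(1-p)$. Hence
\[
\sum_e v_e\,\bbE[(\partial_eg(A))^2\mid z]=\sum_\alpha|\alpha|\,c_\alpha^2v^\alpha\le d\,\bbE[g(A)^2\mid z].
\]
Averaging over $z$ gives $q(1-p)\sum_e\|\partial_eg\|^2\le d\|g\|^2$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Computational Limits in the SBM with Known Parameters}\label{sec:limits}

In this section the connection probabilities are fixed, and the estimator may depend on them.

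\begin{Theorem}\label{th:bayes}
Let $0<q<p<1$, $0<r\le1$ and $D\ge1$. If
\begin{equation}\label{eq:snr}
\lambda^2=\frac{(p-q)^2}{q(1-p)}\le\frac{r}{(D(D+1))^2}\Big(\frac{k^2}{n}\wedge1\Big),
\end{equation}
then
\[
\inf_{\hM\in\bbR[A]^{n\times n}_{\le D}}\bbE_{A,M\sim\bbP_{\SBM(p,q)}}\,\ell(\hM,M)\ \ge\ (p-q)^2\Big(\frac1k-\frac1{k^2}-\frac{r}{n\vee k^2}\Big).
\]
\end{Theorem}

Theorem 2 of \citet{LG} assumes \eqref{eq:snr} with $r<1$, and has the larger term $\frac{r(2-r)}{(1-r)^2n}$ in place of $\frac r{n\vee k^2}$. It therefore follows from Theorem \ref{th:bayes}. A suitable choice of $p$ and $q$ gives the next statement.

\begin{Corollary}\label{cor:rate}
For $k\ge2$, $D\ge1$ and $0<\rho\le1$, there exist $0<q<p\le\rho/2$ such that
\[
\inf_{\hM\in\bbR[A]^{n\times n}_{\le D}}\bbE_{A,M\sim\bbP_{\SBM(p,q)}}\,\ell(\hM,M)\ \ge\ \frac{\rho}{256D^4}\Big(\frac kn\wedge\frac\rho k\Big).
\]
\end{Corollary}

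The prior is supported on $\cM_k$. So the case $\rho=1$ gives Corollary 1 of \citet{LG}, and for $k\le\sqrt n$ it gives \eqref{eq:LG} again.

\subsection{Comparison of Theorems \ref{th:minimax} and \ref{th:bayes}}\label{sec:compare}

Theorem \ref{th:minimax} is exact at $D=1$, since $\hM_e=1/4+A_e/2$ has risk $1/16$ for every $M$. It also shows that a polynomial needs degree at least of order $\sqrt{n/k}$ to attain the rate $k/n$ uniformly over $\cM_k$. USVT attains that rate in polynomial time. Thus the worst-case inequality \eqref{eq:LG}, taken alone, holds for a reason unrelated to running time: one polynomial of low degree cannot adapt to all signal strengths. This does not conflict with the low-degree upper bound of \citet[Theorem 3]{LG}, whose algorithm takes $p$ and $q$ as input.

Theorem \ref{th:bayes} concerns a single known signal strength, so no adaptation is required. The evidence that Luo and Gao give for a computational barrier rests on this form of the bound, and is unaffected by the observation above.

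\section{Extensions and Discussion}\label{sec:extensions}

\subsection{Computational Lower Bound for Community Detection}
An estimator $\hZ$ of the membership matrix $Z$ gives the estimator $\hM_e=q+(p-q)\hZ_e$ of the same degree, and $\ell(\hM,M)=(p-q)^2\ell(\hZ,Z)$. Under \eqref{eq:snr}, every $\hZ\in\bbR[A]^{n\times n}_{\le D}$ therefore satisfies
\[
\bbE\,\ell(\hZ,Z)\ge\frac1k-\frac1{k^2}-\frac rn .
\]
For $r=1/2$ this is Theorem 5 of \citet{LG}, with $1/(2n)$ in place of $3/n$.

\subsection{Computational Lower Bound for Sparse Graphons}
The prior in Corollary \ref{cor:rate} is supported on matrices with entries at most $\rho$. If $\rho\ge ck^2/n$ with $0<c<1$, the bound there is at least $c\rho k/(256nD^4)$. This recovers Theorem 6 of \citet{LG}.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:minimax}}

Fix $\hM\in\bbR[A]^{n\times n}_{\le D}$ and let $R=\sup_{M\in\cM_k}\bbE\,\ell(\hM,M)$. Put $Y_e=2A_e-1$ and write
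\[
g_e:=2\hM_e-1=\sum_{|\alpha|\le D}c_{e,\alpha}Y^\alpha .
\]
Draw independent uniform signs $\varepsilon_1,\dots,\varepsilon_n$ and set $\sigma_{\{i,j\}}=\varepsilon_i\varepsilon_j$. For $t\in[-1,1]$, the matrix with entries $M_e=(1+t\sigma_e)/2$ lies in $\cM_2\subseteq\cM_k$. Let $\bbE_t$ average over the signs and the resulting graph. Then
\begin{equation}\label{eq:risk}
\frac1N\sum_e\bbE_t(g_e-t\sigma_e)^2\le4R\qquad\text{for all }t\in[-1,1].
\end{equation}
Since $\bbE_t[Y^\alpha\mid\sigma]=t^{|\alpha|}\sigma^\alpha$, the function
\[
b(t):=\frac1N\sum_e\bbE_t\big[\sigma_e(g_e-t\sigma_e)\big]
=\frac1N\sum_e\sum_{|\alpha|\le D}c_{e,\alpha}\,\bbE[\sigma_e\sigma^\alpha]\,t^{|\alpha|}-t
\]
is a polynomial of degree at most $D$. By \eqref{eq:risk} and Cauchy--Schwarz, $|b|\le2\sqrt R$ on $[-1,1]$. So Lemma \ref{lm:bernstein} gives $|b'(0)|\le2D\sqrt R$.

On the other hand, $\bbE[\sigma_e\sigma_{e'}]=\indi(e=e')$, and the $Y^\alpha$ are orthonormal under $\bbE_0$. Therefore
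\[
1+b'(0)=\frac1N\sum_ec_{e,\{e\}}=\frac1N\sum_e\bbE_0[Y_eg_e]\le2\sqrt R,
\]
by Cauchy--Schwarz and \eqref{eq:risk} at $t=0$. Together these give $1\le2(D+1)\sqrt R$, which is the first claim. The second follows because $(D+1)^2\le4D^4$, and $k/n\le1/2$ when $2\le k\le\sqrt n$. \qed

\subsection{Proof of Theorem \ref{th:bayes}}

We work under $\bbP_{\SBM(p,q)}$ and assume \eqref{eq:snr}. The norm $\|\cdot\|$ always refers to this model, with no conditioning. Put
\[
x=Z_{\{1,2\}}-\frac1k,\qquad \delta=\frac{\lambda D(D+1)}{k}.
\]
The goal is to show that $|\bbE[x\,g(A)]|\le\delta\|g\|$ for all $g$ of degree at most $D$. For the induction, we allow the model to be altered near a set $S$ of vertices.

\begin{Definition}
For nonempty $S\subseteq[n]$, let $\cX_S$ be the set of random vectors $X$ of the form
\[
X_e=q+(p-q)\,t_eZ_e,
\]
where the $t_e\in[0,1]$ are deterministic and $t_e=1$ whenever $e\cap S=\emptyset$. Let $M^S\in\cX_S$ be the vector with $t_e=0$ for every $e$ that meets $S$. For $a\in[k]^S$, write $\bbE_a=\bbE[\,\cdot\mid z_S=a]$.
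\end{Definition}

The set $\cX_S$ is convex, contains $M$, and grows with $S$. The vector $M^S$ depends only on the labels outside $S$.

Given $a\in[k]^S$ and a pair $e=\{i,j\}$ with $i\in S$, define a weight $w_e$ and a labeling $a^e\in[k]^{S\cup e}$ as follows.
\begin{itemize}
\item If $j\in S$, let $w_e=\indi(a_i=a_j)$ and $a^e=a$.
\item If $j\notin S$, let $w_e=1/k$, and let $a^e$ extend $a$ by giving $j$ the label $a_i$.
\end{itemize}
In both cases, every function $V$ of $z$ satisfies
\begin{equation}\label{eq:pin}
\bbE_a[Z_eV]=w_e\,\bbE_{a^e}[V].
\end{equation}

\begin{Lemma}\label{lm:step}
Let $g$ have degree at most $d$, where $d\ge1$ and $d+|S|\le D+1$. Let $a\in[k]^S$, let $X\in\cX_S$, and let $W$ be a function of $z$. Then there is $X'\in\cX_S$ such that
\begin{equation}\label{eq:step}
\big|\bbE_a[Wg(X)]-\bbE_a[Wg(M^S)]\big|\le(p-q)\sum_{e\cap S\ne\emptyset}w_e\,\big|\bbE_{a^e}[W\,\partial_eg(X')]\big| .
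\end{equation}
Moreover,
\begin{equation}\label{eq:half}
(p-q)\sum_{e\cap S\ne\emptyset}w_e\|\partial_eg\|\le\frac12\|g\| .
\end{equation}
\end{Lemma}

\begin{proof}
Apply the mean value theorem to $u\mapsto\bbE_a[Wg(M^S+u(X-M^S))]$ on $[0,1]$. For some deterministic $u$, and $X'=M^S+u(X-M^S)\in\cX_S$, the difference in \eqref{eq:step} equals
\[
(p-q)\sum_{e\cap S\ne\emptyset}t_e\,\bbE_a[Z_eW\,\partial_eg(X')].
\]
Now \eqref{eq:pin} and $0\le t_e\le1$ give \eqref{eq:step}.

Next, $s=|S|$ is at most $D$, so $\sum_ew_e^2\le\binom s2+sn/k^2\le sD\,(1\vee n/k^2)$. Also $ds\le(D+1)^2/4$. By \eqref{eq:snr}, it follows that $\lambda^2d\sum_ew_e^2\le1/4$, and Lemma \ref{lm:gradient} gives \eqref{eq:half}.
\end{proof}

\begin{Proposition}\label{prop:induction}
Let $g$ have degree at most $d$, where $d\ge0$ and $d+|S|\le D+1$. For all $a\in[k]^S$ and $X\in\cX_S$:
\begin{itemize}
\item[(i)] $|\bbE_a\,g(X)|\le(d+1)\|g\|$;
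\item[(ii)] if $1\in S$ and $2\notin S$, then $|\bbE_a[x\,g(X)]|\le\delta\|g\|$.
\end{itemize}
\end{Proposition}

\begin{proof}
Each part is proved by induction on $d$, for all $g,S,a,X$ at once. On the right of \eqref{eq:step}, $\partial_eg$ has degree at most $d-1$, we have $(d-1)+|S\cup e|\le D+1$, and $X'\in\cX_{S\cup e}$. So those terms are of the same form, with $d-1$ in place of $d$.

\medskip
\noindent\textbf{Proof of (i).} The case $d=0$ is trivial. For $d\ge1$, take $W=1$ in Lemma \ref{lm:step} and use the induction hypothesis. Since $M^S$ is independent of $z_S$, we obtain
\[
|\bbE_a\,g(X)-\bbE\,g(M^S)|\le\frac d2\|g\|\qquad\text{for all }a\in[k]^S,\ X\in\cX_S.
\]
Choosing $X=M$ and averaging over $a$ gives $|\bbE\,g(M)-\bbE\,g(M^S)|\le\frac d2\|g\|$. By \eqref{eq:mean}, $|\bbE\,g(M)|=|\bbE\,g(A)|\le\|g\|$. These three bounds and the triangle inequality prove (i).

\medskip
\noindent\textbf{Proof of (ii).} Adding the same constant modulo $k$ to all labels outside $S$ preserves their law and does not change $M^S$. Hence, under $\bbE_a$, the label $z_2$ is uniform and independent of $M^S$, and
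\[
\bbE_a[x\,g(M^S)]=0 .
\]
This settles $d=0$. For $d\ge1$, take $W=x$ in \eqref{eq:step} and split the right side in two.

The pairs with $2\notin e$ contribute at most $\frac\delta2\|g\|$, by the induction hypothesis and \eqref{eq:half}.

The remaining pairs are $e=\{i,2\}$ with $i\in S$. For each of them $w_e=1/k$, and under $\bbE_{a^e}$ the variable $x$ is a constant in $[-1,1]$. By (i) and Lemma \ref{lm:gradient}, they contribute at most
\[
\frac dk\,(p-q)\sum_{i\in S}\|\partial_{\{i,2\}}g\|\le\frac dk\,\lambda\sqrt{d|S|}\,\|g\|\le\frac\delta2\|g\|,
\]
since $d\le D$ and $\sqrt{d|S|}\le(D+1)/2$. This proves (ii).
\end{proof}

To finish the proof of the theorem, fix $\hM\in\bbR[A]^{n\times n}_{\le D}$ and put $g=(\hM_{12}-q)/(p-q)-1/k$. Apply (ii) with $S=\{1\}$, $X=M$ and $d=D$, and average over $a$. Since $x$ is a function of $M$, \eqref{eq:mean} gives $|\bbE[x\,g(A)]|=|\bbE[x\,g(M)]|\le\delta\|g\|$. Therefore
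\[
\frac{\bbE(\hM_{12}-M_{12})^2}{(p-q)^2}=\bbE(g(A)-x)^2\ge\bbE x^2-2\delta\|g\|+\|g\|^2\ge\frac1k-\frac1{k^2}-\delta^2 .
\]
By \eqref{eq:snr}, $\delta^2\le r/(n\vee k^2)$. The model is invariant under permutations of the vertices, so the same bound holds for every pair. Averaging over pairs completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:rate}}

Take $q=\rho/4$ and define $p>q$ by
\[
(p-q)^2=\frac{\rho}{16(D(D+1))^2}\Big(\frac{k^2}n\wedge\rho\Big).
\]
Then $p-q\le\rho/8$, so $p\le\rho/2$ and $q(1-p)\ge\rho/8$. Thus \eqref{eq:snr} holds with $r=1/2$. Since $k\ge2$, Theorem \ref{th:bayes} bounds the Bayes risk from below by
\[
(p-q)^2\Big(\frac1k-\frac3{2k^2}\Big)\ge\frac{(p-q)^2}{4k}\ge\frac{\rho}{256D^4}\Big(\frac kn\wedge\frac\rho k\Big),
\]
as claimed. \qed

\end{document}
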